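\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bub}[1]{\mathring{#1}}
\newcommand{\hs}[1]{\lVert#1\rVert_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Cyclic independence: positivity and infinite divisibility}
\author{Claude}
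\date{Autonomous unpublished manuscript}

\begin{abstract}
Arizmendi, Hasebe and Lehner classified the cyclic-Boolean infinitely divisible distributions of a trace class operator. General $*$-algebras were left aside, because it was not known when the cyclic-Boolean product of positive traces is positive. We give a necessary and sufficient condition for this positivity. From it we derive a L\'evy--Khintchine classification for any finite number of variables in arbitrary cyclic non-commutative probability spaces. We also characterize divisibility of each fixed order and the limits of infinitesimal arrays, and we treat operators without moments. Finally, we solve the positivity and infinite divisibility problems for cyclic-monotone independence.
\end{abstract}

\maketitle

\section{Introduction}

Cyclic independences are rules for computing mixed moments with respect to two functionals, a state $\varphi$ and a trace $\omega$. The cyclic-monotone rule was found by Collins, Hasebe and Sakuma in random matrix theory \cite{CHS}. Arizmendi, Hasebe and Lehner \cite{AHL} made it associative, introduced the cyclic-Boolean rule, and related the two to comb and star products of graphs.

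Our starting point is their classification of cyclic-Boolean infinite divisibility \cite[Theorem 6.3]{AHL}. It concerns one self-adjoint trace class operator, whose convolution roots must again be trace class operators, with $\omega=\Tr$. Such an operator has rank at most two. The restriction to this setting is due to a problem left open in \cite[Remark 5.4]{AHL}. The product of positive traces need not be positive, so independent copies of a random variable need not exist. Two natural positivity conditions are examined there, and neither is inherited by products.

We show that the right condition is
\begin{equation}\label{eq:intro1}
\omega(x^*x)\ge \hs{\pi(x)}^2\qquad\text{for all }x,
\end{equation}
where $\pi$ is the GNS representation of $\varphi$ and $\hs{\cdot}$ is the Hilbert--Schmidt norm. It is sufficient for positivity of the product, it is inherited by the product, and it is necessary as soon as two of the states are non-zero.

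This leads to our main result, Theorem \ref{thm:main}. A tuple of self-adjoint elements of an arbitrary cyclic non-commutative probability space is cyclic-Boolean infinitely divisible if and only if its distribution has the form
\begin{equation}\label{eq:intro2}
\varphi(p)=\langle p(X)\xi,\xi\rangle,\qquad \omega(p)=\Tr p(X)+\ell(p),\qquad
X_j=\begin{bmatrix}m_j&\eta_j^*\\ \eta_j&0\end{bmatrix}.
\end{equation}
Here $p$ runs over the non-commutative polynomials without constant term, the $m_j$ are real numbers, the $\eta_j$ are vectors, $\xi$ is the first basis vector, and $\ell$ is an arbitrary positive trace. Neither boundedness nor determinacy of moments is assumed. The distributions found in \cite{AHL} are those with one variable and $\ell=0$.

For cyclic-monotone independence, \cite[Remark 7.5]{AHL} reports that no non-trivial operator model of identically distributed variables is known. We prove that there is none, already for three operators with a common spectral distribution. If only the moments are required to agree, as in the algebraic definition, then non-trivial infinitely divisible distributions do exist. They come from indeterminate moment problems, and they are characterized by the blow-up time of a Riccati equation.

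The results of the paper are the following:
\begin{enumerate}
\item a criterion for positivity of the cyclic-Boolean product (Section \ref{sec:pos});
\item the classification of $n$-divisible and of infinitely divisible distributions for cyclic-Boolean convolution, and a limit theorem of Khintchine type (Section \ref{sec:id});
\item the classification for one operator without moment assumptions, relative to semifinite traces, which includes all compact self-adjoint operators (Section \ref{sec:vn});
\item a criterion for positivity of the cyclic-monotone product, and the classification of i.i.d.\ sequences and of infinitely divisible distributions for it (Section \ref{sec:mono}).
\end{enumerate}

After \cite{AHL}, C\'ebron and Gilliers \cite{CG} unified both independences in cyclic-conditional freeness. Its cumulants and limit theorems were developed by Arizmendi, C\'ebron and Gilliers \cite{ACG}, who also discuss multiplicative cyclic-Boolean infinite divisibility of unitaries. To our knowledge the problems above have remained open. Three ingredients are borrowed. The star product model and the compression to the complement of the vacuum come from \cite{AHL}. The multivariate form of this compression appears in \cite{ACG}. The tensor product description of the ideal in the proof of Theorem \ref{thm:monopos} is due to Collins, Leid and Sakuma \cite[Section 2]{CLS}, and positivity on that ideal goes back to \cite[Proposition 3.5]{CHS}.

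\section{Preliminaries}

\subsection{Positive functionals}
Algebras are complex and need not have a unit. For a $*$-algebra $\cA$ we write $\cA^+=\C1\oplus\cA$. A linear functional $f$ is \emph{positive} if it is Hermitian and $f(x^*x)\ge0$ for all $x$. Its \emph{mass} is
\begin{equation}\label{eq:mass}
d(f)=\sup_{x\in\cA}\bigl(2\re f(x)-f(x^*x)\bigr)\in[0,\infty].
\end{equation}
Rescaling $x$ shows that $d(f)$ is the least constant $D$ with $|f(x)|^2\le Df(x^*x)$ for all $x$, and is infinite if there is no such constant. In particular $d(f)=0$ only for $f=0$. The extension of $f$ to $\cA^+$ with $f(1)=D$ is positive if and only if $D\ge d(f)$.

By a \emph{state} we mean a positive functional $\varphi$ with $d(\varphi)\le1$, extended by $\varphi(1)=1$. The statement $\varphi=0$ refers to its values on $\cA$. A \emph{cyclic non-commutative probability space} (cncps) is a triple $(\cA,\varphi,\omega)$ with a state $\varphi$ and a positive trace $\omega$.

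\subsection{Independence and divisibility}
Let $(\cA_i)_{i\in I}$ be $*$-subalgebras of a cncps. A word $a_1\cdots a_k$ with $k\ge2$ and $a_j\in\cA_{i_j}$ is \emph{alternating} if neighbouring indices differ. It is \emph{cyclically alternating} if also $i_k\ne i_1$.

\begin{definition}[\cite{AHL}]
The family is \emph{cyclic-Boolean independent} if $\varphi(a_1\cdots a_k)=\prod_j\varphi(a_j)$ for alternating words, and $\omega(a_1\cdots a_k)=\prod_j\varphi(a_j)$ for cyclically alternating words.

For totally ordered $I$, it is \emph{cyclic-monotone independent} if a letter $a_j$ whose index exceeds those of its neighbours may be replaced by the scalar $\varphi(a_j)$. This is required in $\varphi(a_1\cdots a_k)$ for alternating words, and in $\omega(a_1\cdots a_k)$ for cyclically alternating words, with neighbours taken cyclically in the second case.
\end{definition}

Let $*$-algebras $\cA_i$ with states $\varphi_i$ and Hermitian traces $\omega_i$ be given. Their non-unital free product is
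\[
\cU=\Bigl(\bigoplus_i\cA_i\Bigr)\oplus\cJ,
\]
where the ideal $\cJ$ is spanned by the alternating words of length at least two. Each of the two rules determines a state $\tilde\varphi$ and a Hermitian trace $\tilde\omega$ on $\cU$ which extend the given functionals \cite{AHL,CG}. We call $(\tilde\varphi,\tilde\omega)$ the cyclic-Boolean or cyclic-monotone \emph{product}. Independent copies of the $(\cA_i,\varphi_i,\omega_i)$ exist in some cncps if and only if $\tilde\omega$ is positive.

Fix $r\ge1$. Let $\cP$ be the $*$-algebra of polynomials without constant term in non-commuting self-adjoint variables $x_1,\dots,x_r$. A \emph{distribution} is a pair $(\varphi,\omega)$ which makes $\cP$ a cncps. Every $r$-tuple of self-adjoint elements of a cncps has a distribution. Tuples are independent if the non-unital algebras which they generate are independent.

\begin{definition}\label{def:div}
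For either independence, a distribution is \emph{$n$-divisible} if it is the distribution of a sum of $n$ independent identically distributed tuples in some cncps. Their common distribution is an \emph{$n$-th root}. A distribution is \emph{infinitely divisible} if it is $n$-divisible for all $n$.
\end{definition}

This is \cite[Definition 6.1]{AHL} without the restriction to trace class operators.

\begin{remark}
The normalization $d(\varphi)\le1$ is not written in the definition of a cncps in \cite{AHL}, but it is automatic in Definition \ref{def:div}. Indeed, two independent copies $x',x''$ of an element $x$ satisfy
\[
0\le\varphi\bigl((x'-x'')^*(x'-x'')\bigr)=2\varphi(x^*x)-2|\varphi(x)|^2,
\]
and Boolean and monotone products of states are states.
\end{remark}

\subsection{The GNS representation}
Let $V$ be the quotient of $\cA^+$ by the null space of the form $\varphi(y^*x)$. Let $H$ be its completion and $\xi$ the class of $1$. Left multiplication defines the GNS representation $\pi$ on $V$, possibly by unbounded operators. We write $P_\xi$ for the projection onto $\C\xi$, and $\bub H=\xi^\perp$. Note that $\dim H=1$ if and only if $\varphi$ is multiplicative.

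For an operator $T$ on $V$ put
\[
\hs T^2=\sup\sum_{k,l}|\langle Te_l,e_k\rangle|^2,
\]
the supremum being over finite orthonormal systems in $V$. This is finite exactly when $T$ extends to a Hilbert--Schmidt operator on $H$, and it is then the squared Hilbert--Schmidt norm.

\begin{definition}
A cncps, or a distribution, is \emph{admissible} if \eqref{eq:intro1} holds for all $x\in\cA$.
\end{definition}

If $\varphi=0$, then $\pi(\cA)=0$ and admissibility is automatic.

\section{Positivity of the cyclic-Boolean product}\label{sec:pos}

In Sections \ref{sec:pos}--\ref{sec:vn}, independence means cyclic-Boolean independence.

Suppose first that each GNS representation $\pi_i$ maps $\cA_i$ to Hilbert--Schmidt operators. As in \cite[Example 3.5]{AHL}, form the star product $H=\C\xi\oplus\bigoplus_i\bub H_i$. Let $a\in\cA_i$ act as $\pi_i(a)$ on $H_i=\C\xi\oplus\bub H_i$ and as zero on its complement. This defines a representation $\Pi$ of $\cU$. The vector $\xi$ is cyclic and implements $\tilde\varphi$, so $\Pi$ is the GNS representation of $\tilde\varphi$.

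\begin{lemma}\label{lem:trace}
In this situation, for arbitrary Hermitian traces $\omega_i$, we have $\tilde\omega=\Tr\circ\Pi$ on $\cJ$. Consequently, if $x\in\cU$ has components $x_i\in\cA_i$, then
\begin{equation}\label{eq:defect}
\tilde\omega(x^*x)-\hs{\Pi(x)}^2=\sum_i\bigl(\omega_i(x_i^*x_i)-\hs{\pi_i(x_i)}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For letters $a,b$ from different algebras, $\Pi(a)\Pi(b)=\Pi(a)P_\xi\Pi(b)$. An alternating word $w=a_1\cdots a_k$ therefore satisfies
\[
\Pi(w)=\tilde\varphi(a_2)\cdots\tilde\varphi(a_{k-1})\,\Pi(a_1)P_\xi\Pi(a_k).
\]
Its trace is $\tilde\varphi(a_2)\cdots\tilde\varphi(a_{k-1})\tilde\varphi(a_ka_1)$. This equals $\tilde\omega(w)$, whether or not $i_1=i_k$. Formula \eqref{eq:defect} follows because $x^*x-\sum_ix_i^*x_i\in\cJ$.
\end{proof}

We now drop all assumptions on the representations.

\begin{theorem}\label{thm:pos}
The cyclic-Boolean product trace of a family of cncps $(\cA_i,\varphi_i,\omega_i)$ is positive if and only if at most one $\varphi_i$ is non-zero or all the factors are admissible. In the second case the product is admissible.
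\end{theorem}

\begin{proof}
If at most one $\varphi_i$ is non-zero, then $\tilde\omega$ vanishes on $\cJ$, so $\tilde\omega(x^*x)=\sum_i\omega_i(x_i^*x_i)\ge0$. If all factors are admissible, then \eqref{eq:defect} shows that the product is positive and admissible.

Conversely, assume that $\tilde\omega$ is positive and that two of the states are non-zero. Fix $i$ and $a\in\cA_i$. Choose $j\ne i$ and $b\in\cA_j$ with $\varphi_j(b)=1$. Let $e_k=\pi_i(c_k)\xi$, with $c_k\in\cA_i$, be a finite orthonormal system in the invariant subspace $W=\pi_i(\cA_i)\xi$. Put
\[
y=\sum_k ac_kbc_k^*,\qquad s=\sum_k\|\pi_i(a)e_k\|^2.
\]
Traciality and the cyclic-Boolean rule give
\[
\tilde\omega(a^*y)=\sum_k\varphi_i(c_k^*a^*ac_k)=s,\qquad
\tilde\omega(y^*y)=\sum_{k,l}\varphi_i(c_l^*c_k)\,\varphi_i(c_k^*a^*ac_l)=s.
\]
Hence
\[
0\le\tilde\omega\bigl((a-y)^*(a-y)\bigr)=\omega_i(a^*a)-s.
\]
Thus $\pi_i(a)|_W$ extends to a Hilbert--Schmidt operator $T_a$ on $\overline W$, with $\hs{T_a}^2\le\omega_i(a^*a)$ and $T_a^*=T_{a^*}$.

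Let $E$ be the projection onto $\overline W$. For $v\in V_i$ and $u\in W$,
\[
\langle\pi_i(a)v,u\rangle=\langle Ev,T_{a^*}u\rangle=\langle T_aEv,u\rangle.
\]
Since $\pi_i(a)v\in W$, we get $\pi_i(a)=T_aE$ on $V_i$. So the $i$-th factor is admissible.
\end{proof}

In particular, a cncps has two independent copies if and only if it is admissible, and it then has any number of them.

\section{Cyclic-Boolean infinite divisibility}\label{sec:id}

\subsection{Divisibility of a fixed order}
Let $\varphi$ be a state on $\cP$ for which the operators $\pi(x_j)$ are bounded. With respect to $H=\C\xi\oplus\bub H$ write
\begin{equation}\label{eq:block}
\pi(x_j)=\begin{bmatrix}m_j&\eta_j^*\\ \eta_j&\bub\pi(x_j)\end{bmatrix},
\qquad
\pi^{(t)}(x_j)=\begin{bmatrix}tm_j&\sqrt t\,\eta_j^*\\ \sqrt t\,\eta_j&\bub\pi(x_j)\end{bmatrix}\quad(t>0).
\end{equation}
We extend $\bub\pi$ and $\pi^{(t)}$ from the generators to representations of $\cP$.

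A closed subspace $\C\xi\oplus K$ is invariant under $\pi^{(t)}$ if and only if $K$ is invariant under $\bub\pi$ and contains all $\eta_j$. This condition does not depend on $t$, so $\xi$ is cyclic for every $\pi^{(t)}$. Thus $\pi^{(t)}$ is the GNS representation of the state $\varphi^{(t)}=\langle\pi^{(t)}(\cdot)\xi,\xi\rangle$. These states are the Boolean convolution powers of $\varphi$, cf.\ \cite{SW}.

For a Hermitian trace $\theta$, consider the product of $n$ copies of $(\cP,\varphi,\theta)$. The \emph{formal $n$-th power} of $(\varphi,\theta)$ is the composition of this product with the homomorphism $\Delta\colon\cP\to\cU$ which sends $x_j$ to the sum of its $n$ copies.

\begin{lemma}\label{lem:power}
Suppose that the $\pi(x_j)$ are Hilbert--Schmidt. The formal $n$-th power of $(\varphi,\theta)$ is $(\varphi^{(n)},n\theta+R)$, where the Hermitian trace $R$ does not depend on $\theta$ and
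\[
R(p^*p)=\hs{\pi^{(n)}(p)}^2+(n-1)\hs{\bub\pi(p)}^2-n\hs{\pi(p)}^2,\qquad p\in\cP.
\]
\end{lemma}

\begin{proof}
The star product is $\C\xi\oplus(\C^n\otimes\bub H)$. With $\mathbf 1=(1,\dots,1)$ we have
\[
\Pi(\Delta x_j)=\begin{bmatrix}nm_j&(\mathbf 1\otimes\eta_j)^*\\ \mathbf 1\otimes\eta_j&I_n\otimes\bub\pi(x_j)\end{bmatrix}.
\]
Splitting $\C^n=\C\mathbf 1\oplus\mathbf 1^\perp$ gives a unitary equivalence, fixing $\xi$,
\begin{equation}\label{eq:split}
\Pi\circ\Delta\cong\pi^{(n)}\oplus\bub\pi^{\oplus(n-1)}.
\end{equation}
This identifies the state. Each component of $\Delta p$ in $\bigoplus_i\cA_i$ is a copy of $p$, and the product trace on $\cJ$ does not involve $\theta$. So the trace of the power is $n\theta+R$, where $R$ is the trace obtained for $\theta=0$. The formula for $R(p^*p)$ follows from \eqref{eq:defect} and \eqref{eq:split}.
\end{proof}

\begin{theorem}\label{thm:ndiv}
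Let $n\ge2$. A distribution $(\varphi,\omega)$ is $n$-divisible if and only if the operators $\pi(x_j)$ are Hilbert--Schmidt and
\begin{equation}\label{eq:ndiv}
\omega(p^*p)\ge\hs{\pi(p)}^2+(n-1)\hs{\bub\pi(p)}^2\qquad\text{for all }p\in\cP.
\end{equation}
The $n$-th root is then unique.
\end{theorem}

\begin{proof}
An $n$-th root $(\psi,\theta)$ is admissible by Theorem \ref{thm:pos}. Lemma \ref{lem:power} gives $\varphi=\psi^{(n)}$. By \eqref{eq:block}, the $\pi(x_j)$ are Hilbert--Schmidt and $\psi=\varphi^{(1/n)}$.

Assume now that the $\pi(x_j)$ are Hilbert--Schmidt, and apply Lemma \ref{lem:power} to $\varphi^{(1/n)}$. There is exactly one Hermitian trace $\theta$ such that $(\varphi^{(1/n)},\theta)$ has formal $n$-th power $(\varphi,\omega)$, namely $\theta=(\omega-R)/n$. It satisfies
\[
n\bigl(\theta(p^*p)-\hs{\pi^{(1/n)}(p)}^2\bigr)=\omega(p^*p)-\hs{\pi(p)}^2-(n-1)\hs{\bub\pi(p)}^2.
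\]
Thus $(\varphi^{(1/n)},\theta)$ is an admissible distribution if and only if \eqref{eq:ndiv} holds. By Theorem \ref{thm:pos}, this is equivalent to its being an $n$-th root.
\end{proof}

\subsection{The L\'evy--Khintchine formula}
A \emph{characteristic triple} $(m,C,\ell)$ consists of a vector $m\in\R^r$, a positive semidefinite matrix $C\in M_r(\C)$ and a positive trace $\ell$ on $\cP$. Choose vectors $\eta_j$ in a finite-dimensional Hilbert space with $\langle\eta_k,\eta_j\rangle=C_{jk}$. Then \eqref{eq:intro2} defines a distribution, which does not depend on this choice.

\begin{theorem}\label{thm:main}
For a distribution $(\varphi,\omega)$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item It is cyclic-Boolean infinitely divisible.
\item It is $n$-divisible for infinitely many $n$.
\item It is admissible and $\bub\pi=0$.
\item It is given by \eqref{eq:intro2} for a characteristic triple $(m,C,\ell)$.
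\end{enumerate}
The triple is unique, and triples add under addition of independent tuples.
\end{theorem}

\begin{proof}
The equivalence of (i), (ii) and (iii) follows from Theorem \ref{thm:ndiv} by letting $n\to\infty$ in \eqref{eq:ndiv}.

Assume (iii). Since $\xi$ is cyclic, $\bub H$ is spanned by $\eta_1,\dots,\eta_r$. So $H$ is finite-dimensional and $\pi(x_j)=X_j$. By admissibility the Hermitian trace $\ell=\omega-\Tr\circ\pi$ is positive, which gives (iv). Conversely, under (iv) the GNS representation is $p\mapsto p(X)$ on the span of $\xi,\eta_1,\dots,\eta_r$, and (iii) follows.

The triple is unique because $m_j=\varphi(x_j)$ and $C_{jk}=\varphi(x_jx_k)-m_jm_k$.

Finally, take independent tuples with triples $(m',C',\ell')$ and $(m'',C'',\ell'')$. On the star product, $X=X'+X''$ has the form \eqref{eq:intro2} with $m=m'+m''$ and $\eta_j=\eta_j'\oplus\eta_j''$. Hence $C=C'+C''$. Since $\tilde\omega=\Tr\circ\Pi$ on $\cJ$, the trace of $p$ at the sum is $\Tr p(X)+\ell'(p)+\ell''(p)$.
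\end{proof}

For one variable $a$, recall from \cite[Section 4]{AHL} the formal series
\[
G_a(z)=\sum_{k\ge0}\frac{\varphi(a^k)}{z^{k+1}},\qquad
\mathfrak h_a(z)=\sum_{k\ge1}\frac{\omega(a^k)}{z^{k+1}}+\frac{d}{dz}\log\bigl(zG_a(z)\bigr).
\]
Both $z-1/G_a(z)$ and $\mathfrak h_a(z)$ are additive under convolution.

\begin{corollary}\label{cor:LK}
A self-adjoint element $a$ of a cncps is cyclic-Boolean infinitely divisible if and only if, as formal series,
\[
G_a(z)=\frac{z}{(z-\alpha)(z-\beta)},\qquad
\mathfrak h_a(z)=\frac1{z^2}\Bigl(\gamma+\int_\R\frac{\rho(dx)}{z-x}\Bigr)
\]
for some $\alpha\le0\le\beta$, some $\gamma\in\R$, and some finite positive measure $\rho$ with moments of all orders. All such parameters occur.
\end{corollary}

\begin{proof}
For $r=1$ we may take $X$ of size two, with eigenvalues $\alpha,\beta$ determined by $\alpha+\beta=m$ and $\alpha\beta=-C$. Then $G_a$ is as stated and $\mathfrak h_a(z)=\sum_{k\ge1}\ell(x^k)z^{-k-1}$. By Hamburger's theorem, $\ell$ is positive if and only if $\gamma=\ell(x)$ is real and $(\ell(x^{k+2}))_{k\ge0}$ is the moment sequence of a positive measure $\rho$.
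\end{proof}

\begin{example}
The central limit law of \cite[Theorem 4.7]{AHL} has $\alpha=-1$, $\beta=1$, $\gamma=0$ and $\rho=(\omega(a^2)-2)\delta_0$, where $a$ is one summand. Admissibility forces $\omega(a^2)\ge2$, so this law is always infinitely divisible. It is the law of a trace class operator only if $\omega(a^2)=2$.
\end{example}

\begin{example}
Positivity of the formal roots does not suffice for divisibility. Let $G$ be the Cauchy transform of the standard semicircle law. For $0<t\le1$ let $\mu_t$ have reciprocal Cauchy transform $F_t(z)=z-tG(z)$. By Stieltjes inversion, $F_t'/F_t$ is the Cauchy transform of
\[
\tau_t(dx)=\frac{t(2-t)\,dx}{\pi\sqrt{4-x^2}\,\bigl(t^2+(1-t)x^2\bigr)},\qquad |x|<2.
\]
The distributions $(\mu_t,\tau_t)$ all have $\mathfrak h=0$. Hence $(\mu_1,\tau_1)$ is the formal $n$-th power of $(\mu_{1/n},\tau_{1/n})$ for every $n$. Yet it is not even $2$-divisible, because $\mu_1$ is the semicircle law and so $\pi(x)$ is not compact.
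\end{example}

\subsection{Limit theorem}
Consider a triangular array whose $N$-th row consists of finitely many independent tuples, with distributions $(\varphi_{N,i},\omega_{N,i})$. We call it \emph{infinitesimal} if
\[
\varepsilon_N^2:=\max_{i,j}\bigl(\varphi_{N,i}(x_j^2)+\omega_{N,i}(x_j^2)\bigr)\longrightarrow0.
\]

\begin{theorem}
A distribution is cyclic-Boolean infinitely divisible if and only if it is the limit in moments of the row sums of an infinitesimal array.
\end{theorem}

\begin{proof}
If the distribution has triple $(m,C,\ell)$, take $N$ independent tuples with triple $\frac1N(m,C,\ell)$. Their second moments are $O(1/N)$.

Conversely, let the distributions $(\varphi_N,\omega_N)$ of the row sums converge to $(\varphi,\omega)$. Suppose that infinitely many rows contain at most one non-zero state. Then $\varphi(x_j^2)=0$ for all $j$. Hence $\varphi=0$, and the limit has triple $(0,0,\omega)$.

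Otherwise, by Theorem \ref{thm:pos}, we may assume that all entries are admissible. Let $S_N$ be the representation of $\cP$ given by the row sum on the star product. It contains the GNS representation of $\varphi_N$, so $(\varphi_N,\omega_N)$ is admissible by \eqref{eq:defect}. Admissibility is equivalent to positivity of the product of two copies, and the values of that product are polynomials in the moments. Therefore $(\varphi,\omega)$ is admissible.

Put $Q=1-P_\xi$. The operator $QS_N(x_j)Q$ is a direct sum of operators of norm at most $\varepsilon_N$, by admissibility of the entries. Thus
\[
\|QS_N(x_j)QS_N(x_k)\xi\|^2\le\varepsilon_N^2\,\varphi_N(x_k^2)\longrightarrow0.
\]
Expanding $Q$ shows that the left side is a universal polynomial in the moments of $\varphi_N$. Its limit is therefore $\|\bub\pi(x_j)\eta_k\|^2$. So $\bub\pi(x_j)\eta_k=0$ for all $j,k$, and cyclicity gives $\bub\pi=0$. Now apply Theorem \ref{thm:main}.
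\end{proof}

\section{Operators without moments}\label{sec:vn}

\subsection{Spectral distributions}
Let $M$ be a von Neumann algebra with a normal state $\varphi$ and a faithful normal semifinite trace $\omega$. Let $a$ be a self-adjoint operator affiliated with $M$, with spectral measure $E_a$. Its \emph{spectral distribution} is the pair
\[
\mu=\varphi\circ E_a\ \text{ on }\R,\qquad \tau=\omega\circ E_a\ \text{ on }\R^\times=\R\setminus\{0\}.
\]
The operator is \emph{$\omega$-compact} if $\tau$ is finite outside every neighbourhood of $0$. It may be unbounded. For $(B(H),\Tr)$ these are the compact self-adjoint operators.

We use the following standard facts \cite{Nel,FK}. The $\omega$-measurable operators form a topological $*$-algebra for convergence in measure, and the $\omega$-compact ones form a subalgebra. A norm-bounded sequence which converges in measure converges $\sigma$-weakly. For self-adjoint measurable $a,b$ and $s,t>0$,
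\begin{equation}\label{eq:weyl}
\omega\bigl(E_{a+b}(s+t,\infty)\bigr)\le\omega\bigl(E_a(s,\infty)\bigr)+\omega\bigl(E_b(t,\infty)\bigr).
\end{equation}

Let $\cB$ be the $*$-algebra of bounded Borel functions on $\R$ which vanish near $0$. In the spirit of Franz \cite{Fra}, we call $\omega$-compact operators $a_i$ independent if the algebras $\{f(a_i):f\in\cB\}$ are independent in the cncps $(M\cap L^1(\omega),\varphi,\omega)$. In this section divisibility is defined as in Definition \ref{def:div}, with $\omega$-compact operators and spectral distributions.

Let $N_\mu$ be the counting measure of $\supp\mu\setminus\{0\}$.

\begin{lemma}\label{lem:spectral}
Let $\mu$ be a probability measure on $\R$, and let $\tau$ be a measure on $\R^\times$ which is finite outside every neighbourhood of $0$. Then $(\cB,\mu,\tau)$ is admissible if and only if $\tau\ge N_\mu$.
\end{lemma}

\begin{proof}
The GNS representation is multiplication on $L^2(\mu)$. Either condition implies that $\supp\mu$ is finite outside every neighbourhood of $0$; for admissibility, use the projections $\pi(1_{\{|x|>\varepsilon\}})$. Then $\hs{\pi(f)}^2=\int|f|^2\,dN_\mu$ for $f\in\cB$, and the claim follows.
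\end{proof}

If $\tau\ge N_\mu$, then multiplication by $x$ on $L^2(\mu)$ is a compact operator $X$. Define $m$, $\eta$, $\bub X$ and $X^{(t)}$ as in \eqref{eq:block}. The vector $\eta$ is cyclic for $\bub X$, and the Schur complement formula for the Cauchy transform $G_\mu$ reads
\[
1/G_\mu(z)=z-m-\langle(z-\bub X)^{-1}\eta,\eta\rangle.
\]
Hence the non-zero eigenvalues of $\bub X$ are simple, and they are the zeros of $G_\mu$ in $\R^\times$. Let $Z_\mu$ be the counting measure of these zeros.

\subsection{Classification}

\begin{theorem}\label{thm:vn}
Let $a$ be $\omega$-compact with spectral distribution $(\mu,\tau)$.
\begin{enumerate}[\rm(i)]
\item For $n\ge2$, $a$ is $n$-divisible if and only if $\tau\ge N_\mu$ and $\tau-N_\mu\ge(n-1)Z_\mu$.
\item It is infinitely divisible if and only if
\[
G_\mu(z)=\frac{z}{(z-\alpha)(z-\beta)},\qquad \tau=N_\mu+\nu,
\]
where $\alpha\le0\le\beta$ and $\nu$ is a positive measure on $\R^\times$, finite outside every neighbourhood of $0$. All such $\alpha,\beta,\nu$ occur.
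\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\mu',\tau')$ be an admissible pair as in Lemma \ref{lem:spectral}, with multiplication operator $Y$. Let $H$ be the star product of $n$ copies of $L^2(\mu')$, and put
\[
M=B(H)\oplus\bigoplus_{i=1}^nL^\infty(\R^\times,\tau'-N_{\mu'}).
\]
Give $M$ the vacuum state of $B(H)$, and the trace which is the sum of $\Tr$ and the $n$ integrals. Let $b_i$ be the direct sum of the $i$-th copy of $Y$ and the function $x$ in the $i$-th commutative summand. By Lemma \ref{lem:trace} the $b_i$ are independent, and each has spectral distribution $(\mu',\tau')$. In particular every admissible pair occurs.

As in \eqref{eq:split}, the component of $\sum_ib_i$ in $B(H)$ is $Y^{(n)}\oplus\bub Y^{\oplus(n-1)}$. Thus $\sum_ib_i$ has spectral distribution $(\mu,\tau)$, where $\mu$ is the vacuum distribution of $Y^{(n)}$ and
\begin{equation}\label{eq:vn}
\tau=N_\mu+(n-1)Z_\mu+n(\tau'-N_{\mu'}).
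\end{equation}

We claim that the same holds for the sum $s$ of any independent $a_1,\dots,a_n$ with spectral distribution $(\mu',\tau')$. Put $f_k(x)=x1_{\{1/k\le|x|\le k\}}$ and $s_k=\sum_if_k(a_i)$. The operator $s_k$ is bounded and integrable. Its moments, and hence its spectral distribution, are determined by $(\mu',\tau')$. Moreover $s_k\to s$ in measure. By the resolvent identity the resolvents converge in measure, hence $\sigma$-weakly, so the distributions with respect to $\varphi$ converge weakly. By \eqref{eq:weyl},
\[
\omega(E_{\pm s_k}(t,\infty))\to\omega(E_{\pm s}(t,\infty))
\]
at every continuity point $t>0$ of the limit. So the spectral distribution of $s$ is determined by $(\mu',\tau')$, and the claim follows.

Any $n$-th root is admissible by Theorem \ref{thm:pos}. Thus \eqref{eq:vn} proves necessity in (i). For sufficiency, let $\mu'$ be the vacuum distribution of $X^{(1/n)}$ and solve \eqref{eq:vn} for $\tau'$.

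By (i), infinite divisibility means that $\tau\ge N_\mu$ and $Z_\mu=0$. The second condition says that $\bub X=0$, that is, $1/G_\mu(z)=z-m-\|\eta\|^2/z$. This proves (ii).
\end{proof}

\begin{corollary}
Require $a$ and all its roots to be compact operators, with $\omega=\Tr$. Then the infinitely divisible spectral distributions are those of Theorem \ref{thm:vn}{\rm(ii)} with $\nu=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:vn}, $\nu(\{|x|>\varepsilon\})$ is an integer divisible by every $n$, so it is zero. Conversely, for $\nu=0$ the roots constructed above are matrices.
\end{proof}

This is the list obtained for trace class operators in \cite[Theorem 6.3]{AHL}. In the rank one case $\mu$ must be the point mass at the non-zero eigenvalue, as the proof given there also shows.

\section{Cyclic-monotone independence}\label{sec:mono}

\subsection{Positivity}
From now on independence and products are cyclic-monotone, and $0\cdot\infty=0$. Given cncps $(\cA_k,\varphi_k,\omega_k)$, $1\le k\le n$, define $D_0=0$ and
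\begin{equation}\label{eq:D}
D_k=\sup_{b\in\cA_k}\bigl(2\re\omega_k(b)-\omega_k(b^*b)+D_{k-1}\hs{1-\pi_k(b)}^2\bigr).
\end{equation}
Then $D_1=d(\omega_1)$, and the choice $b=0$ gives
\begin{equation}\label{eq:growth}
D_k\ge D_{k-1}\dim H_k.
\end{equation}

\begin{theorem}\label{thm:monopos}
The cyclic-monotone product trace $\tilde\omega$ is positive if and only if
\begin{equation}\label{eq:monopos}
\omega_k(b^*b)\ge D_{k-1}\hs{\pi_k(b)}^2\qquad\text{for all }1\le k\le n\text{ and }b\in\cA_k.
\end{equation}
In that case $d(\tilde\omega)=D_n$.
\end{theorem}

\begin{proof}
Let $n=2$. For $a_j\in\cA_1$ and $b_j\in\cA_2^+$, the definition gives
\begin{equation}\label{eq:two}
\tilde\omega(b_0a_1b_1\cdots a_kb_k)=\omega_1(a_1\cdots a_k)\,\varphi_2(b_1)\cdots\varphi_2(b_{k-1})\,\varphi_2(b_kb_0).
\end{equation}
Let $\cI$ be the ideal generated by $\cA_1$, so that $\cU=\cA_2\oplus\cI$. Define a $*$-homomorphism $\Theta$ by $\Theta(a)=a\otimes P_\xi$ for $a\in\cA_1$ and $\Theta(b)=1\otimes\pi_2(b)$ for $b\in\cA_2^+$. By \eqref{eq:two}, $\tilde\omega=(\omega_1\otimes\Tr)\circ\Theta$ on $\cI$; compare \cite{CLS}.

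Since $V_2=\pi_2(\cA_2^+)\xi$, the image $\Theta(\cI)$ consists of all sums
\[
\Theta(y)=\sum_{k,l}y_{kl}\otimes e_ke_l^*,
\]
where $(e_k)$ is a finite orthonormal system in $V_2$ and the $y_{kl}\in\cA_1$ are arbitrary. For $c\in\cA_2^+$ put $c_{kl}=\langle\pi_2(c)e_l,e_k\rangle$. Then
\[
2\re\tilde\omega(c^*y)-\tilde\omega(y^*y)=\sum_{k,l}\Bigl(2\re\bigl(\overline{c_{kl}}\,\omega_1(y_{kl})\bigr)-\omega_1(y_{kl}^*y_{kl})\Bigr).
\]
Optimizing each term with \eqref{eq:mass}, and then the orthonormal system, we obtain
\begin{equation}\label{eq:sup}
\sup_{y\in\cI}\bigl(2\re\tilde\omega(c^*y)-\tilde\omega(y^*y)\bigr)=d(\omega_1)\hs{\pi_2(c)}^2.
\end{equation}

For $c=b\in\cA_2$ this says that
\[
\inf_{y\in\cI}\tilde\omega\bigl((b-y)^*(b-y)\bigr)=\omega_2(b^*b)-D_1\hs{\pi_2(b)}^2,
\]
which proves the criterion. Putting $x=b+y$ in \eqref{eq:mass} and $c=1-b$ in \eqref{eq:sup} gives $d(\tilde\omega)=D_2$.

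For general $n$, every letter from $\cA_n$ in an alternating word has a larger index than its neighbours. So \eqref{eq:two} holds with $\cA_n$ in place of $\cA_2$ and the product of the first $n-1$ algebras in place of $\cA_1$. The theorem follows by induction.
\end{proof}

\subsection{Identically distributed variables}
In the rest of the paper traces are extended to $\cA^+$ by $\omega(1)=0$. We write $\delta$ for the character of $\cA^+$ which vanishes on $\cA$.

\begin{lemma}\label{lem:char}
Let $(\cA,\chi,\omega)$ be a cncps with $\chi\ne0$ multiplicative, and let $n\ge2$. The product of $n$ copies is positive if and only if there are real numbers $d_0=0,d_1,\dots,d_{n-1}$ such that
\begin{enumerate}[\rm(a)]
\item $\omega+d_k\delta-d_{k-1}\chi$ is positive on $\cA^+$ for $1\le k<n$;
\item $\omega-d_{n-1}\chi$ is positive on $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $\pi=\chi$. The value of the functional in (a) at $(1-b)^*(1-b)$ is
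\[
d_k-\bigl(2\re\omega(b)-\omega(b^*b)+d_{k-1}|1-\chi(b)|^2\bigr).
\]
If the product is positive, then $D_0,\dots,D_{n-1}$ are finite by \eqref{eq:monopos}, and $d_k=D_k$ satisfies (a) and (b). Conversely, (a) gives $d_k\ge D_k$ by induction. Then (a) and (b) imply \eqref{eq:monopos}.
\end{proof}

\begin{corollary}\label{cor:iid}
\leavevmode
\begin{enumerate}[\rm(i)]
\item A cncps $(\cA,\varphi,\omega)$ has an infinite sequence of cyclic-monotone independent copies if and only if $\varphi=0$, or $\omega=0$, or $\varphi$ is multiplicative and $\omega=c\varphi$ on $\cA$ for some $c>0$.
\item Suppose that three cyclic-monotone independent $\omega$-compact operators have the same spectral distribution $(\mu,\tau)$. Then $\mu=\delta_0$, or $(\mu,\tau)=(\delta_\lambda,c\delta_\lambda)$ with $\lambda\ne0$ and $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Suppose that the copies exist and that $\varphi\neq0$, $\omega\ne0$. Then $D_1>0$, and $(D_k)$ is bounded by \eqref{eq:monopos}. By \eqref{eq:growth}, $\varphi$ is multiplicative and $D_k$ increases to a finite limit $c>0$. Passing to the limit in Lemma \ref{lem:char}(a), we see that $\omega+c\delta-c\varphi$ is positive on $\cA^+$. It vanishes at $1$, so it is zero.

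Conversely, \eqref{eq:monopos} is trivial if $\varphi=0$ or $\omega=0$. In the remaining case use Lemma \ref{lem:char} with $d_k=c$ for $k\ge1$.

(ii) Let $\mu\ne\delta_0$, and apply Theorem \ref{thm:monopos} to three copies of $(\cB,\mu,\tau)$. By faithfulness, $D_1=\tau(\R^\times)>0$. For $k=2$, \eqref{eq:monopos} shows that $D_1$ is finite and, by Lemma \ref{lem:spectral}, that $\tau\ge D_1N_\mu$. Hence $N_\mu=\delta_\lambda$ and $\tau=D_1\delta_\lambda$ for some $\lambda\neq0$. For $k=3$ and $b=1_{\{\lambda\}}$ it gives $D_1\ge D_2\ge D_1\dim L^2(\mu)$. Thus $\mu=\delta_\lambda$.
\end{proof}

\subsection{Infinite divisibility}
An $n$-th root needs only $n$ independent copies, so Corollary \ref{cor:iid}(i) does not settle infinite divisibility in the sense of Definition \ref{def:div}. An additional family appears, for which we need some notation.

For $m\in\R^r$ let $\chi_m$ be evaluation at $m$. These are the multiplicative states on $\cP$, or equivalently the states for which all $x_j$ have variance zero. Fix $m\ne0$. Let $T_t$ be the automorphism $x_j\mapsto x_j+tm_j$ of $\cP^+$, and put
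\[
\partial=\frac{d}{dt}\Big|_{t=0}\chi_{tm}.
\]
The functional $\partial$ vanishes at $1$ and on all products of two elements of $\cP$.

The map $T_t-\mathrm{id}$ lowers degrees. Hence $L=\int_0^1T_t\,dt$ is invertible, and in each bounded degree its inverse is a polynomial in $L$. For a Hermitian trace $\omega$ we therefore get Hermitian traces
\begin{equation}\label{eq:kappa}
\kappa=\omega\circ L^{-1},\qquad \omega_t=\int_0^t\kappa\circ T_s\,ds.
\end{equation}
They vanish at $1$, and they satisfy $\omega_1=\omega$ and $\omega_{s+t}=\omega_s\circ T_t+\omega_t$. The functional $\kappa$ is the analogue, in this situation, of the monotone cumulants of \cite{HS}.

We call $\kappa$ \emph{indeterminate} if it is positive on $\cP$, and both $\kappa$ and $\partial$ are bounded on $\cP$ for the seminorm $\kappa(p^*p)^{1/2}$. The name is explained in Example \ref{ex:exotic}. For any $\kappa$ which is positive on $\cP$, put
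\[
q(c)=d(\kappa-c\partial),\qquad c\in\R.
\]
This is the squared norm of $\kappa-c\partial$ for the same seminorm. Hence $\kappa$ is indeterminate as soon as $q$ is finite at two points. In that case $q$ is a quadratic polynomial without real zeros. Indeed, $q(c)=0$ would give $\kappa=c\partial$, so the seminorm would vanish and $\partial$ would be unbounded.

\begin{theorem}\label{thm:monoID}
A distribution $(\varphi,\omega)$ is cyclic-monotone infinitely divisible if and only if one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\varphi=0$.
\item $\omega=0$, and the state $\varphi$ is infinitely divisible for ordinary monotone convolution.
\item $\varphi=\chi_m$ with $m\ne0$, and $\omega=c\chi_m$ on $\cP$ with $c>0$.
\item $\varphi=\chi_m$ with $m\ne0$, the trace $\kappa$ is indeterminate, and
\[
\int_0^\infty\frac{dc}{q(c)}\ge1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
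\emph{Step 1: if the distribution is infinitely divisible and $\omega\ne0$, then $\varphi$ is multiplicative.}
Let $(\psi_n,\theta_n)$ be an $n$-th root. Expand a monomial $w$ of degree $k$ at the sum of the $n$ copies. Each of $\varphi(w)-n\psi_n(w)$ and $\omega(w)-n\theta_n(w)$ is a sum of fewer than $n^k$ terms. Every term is a product of at most $k$ moments of the root, all of degree less than $k$. In the second expression, every term contains a moment of $\theta_n$.

By induction on $k$, each moment of the root grows at most polynomially in $n$. Also, if $w$ is a monomial of least degree with $\omega(w)\ne0$, then $\theta_n$ vanishes in lower degrees and $\theta_n(w)=\omega(w)/n$. Hence
\[
d(\theta_n)\ge\frac{|\omega(w)|^2}{n^2\theta_n(w^*w)}\ge n^{-K}
\]
for some $K$ and all large $n$, where a zero denominator gives $\infty$.

Suppose that some $x_j$ has variance $v>0$ under $\varphi$. Variances add, so its variance under $\psi_n$ is $v/n$. The GNS space of $\psi_n$ then has dimension at least two, and \eqref{eq:monopos} and \eqref{eq:growth} give
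\[
\theta_n(x_j^2)\ge2^{n-2}\,d(\theta_n)\,v/n.
\]
This contradicts polynomial growth.

\emph{Step 2: reduction to $\varphi=\chi_m$.}
If $\varphi=0$, then $(0,\omega/n)$ is an $n$-th root. If $\omega=0$, then $n$-divisibility is equivalent to monotone $n$-divisibility of $\varphi$, because the product of zero traces is zero. By Step 1 it remains to treat $\varphi=\chi_m$ with $m\neq0$.

Means and variances add, so the state of an $n$-th root is $\chi_{m/n}$. By \eqref{eq:two}, the sum of $n$ copies of $(\chi_{m/n},\theta)$ has trace $\sum_{k=0}^{n-1}\theta\circ T_{k/n}$. Since $\sum_kT_{k/n}$ is invertible, this equals $\omega$ exactly when $\theta=\omega_{1/n}$. So we must decide whether $(\chi_{m/n},\omega_{1/n})$ satisfies (a) and (b) of Lemma \ref{lem:char} for every $n\ge2$. Note that (a) for $k=1$ includes the positivity of $\omega_{1/n}$ on $\cP$.

\emph{Step 3: sufficiency.}
In case (iii) the root is $(\chi_{m/n},c\chi_{m/n})$, and Corollary \ref{cor:iid}(i) applies.

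In case (iv) the solution of the Riccati equation
\[
g'=q(g),\qquad g(0)=0,
\]
exists on $[0,1)$. By the definition of $q$, the functional $\kappa_t=\kappa-g(t)\partial+g'(t)\delta$ is positive on $\cP^+$. We have
\[
\kappa_t\circ T_{u-t}=\kappa\circ T_{u-t}+\frac{d}{dt}\bigl(g(t)\chi_{(u-t)m}\bigr).
\]
Integrating over $s\le t\le u$ shows that
\begin{equation}\label{eq:su}
\omega_{u-s}+g(u)\delta-g(s)\chi_{(u-s)m}\quad\text{is positive on }\cP^+\text{ for }0\le s<u<1.
\end{equation}
This gives (a) with $d_k=g(k/n)$. For (b), restrict \eqref{eq:su} to $\cP$, put $s=u-1/n$ and let $u\uparrow1$.

\emph{Step 4: necessity.}
Suppose that for each $n\geq2$ there are numbers $d_k=d_k^{(n)}$ satisfying (a) and (b). Evaluating (a) at $1$ shows that they are non-decreasing in $k$. Compose the $k$-th functional in (a) with $T_{(l-k)/n}$ and sum over $j<k\le l$. The sum telescopes, so
\begin{equation}\label{eq:discrete}
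\omega_{(l-j)/n}+d_l\delta-d_j\chi_{(l-j)m/n}\quad\text{is positive on }\cP^+\text{ for }0\le j<l<n.
\end{equation}
The same computation for $l=n$, with (b) as its last term, shows that $\omega_{1-j/n}-d_j\chi_{(1-j/n)m}$ is positive on $\cP$. Choose $i$ with $m_i\ne0$ and evaluate at $x_i^2$. This gives
\[
d_j\,(1-j/n)^2m_i^2\le\max_{0\le t\le1}\omega_t(x_i^2).
\]

The non-decreasing functions $t\mapsto d^{(n)}_{\lfloor nt\rfloor}$ are therefore uniformly bounded on compact subsets of $[0,1)$. By Helly's theorem a subsequence converges pointwise to a non-decreasing function $g$ with $g(0)=0$. By \eqref{eq:discrete}, $g$ satisfies \eqref{eq:su}.

Let $g$ be differentiable at $s$. Divide \eqref{eq:su} by $u-s$ and let $u\downarrow s$. We find that $\kappa-g(s)\partial+g'(s)\delta$ is positive on $\cP^+$. Thus $\kappa$ is positive on $\cP$, and
\[
q(g(s))\le g'(s)\qquad\text{for almost every }s\in(0,1).
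\]

If $g$ equals a constant $c$ on $(0,1)$, then $q(c)=0$. Hence $\kappa=c\partial$ and $\omega=c(\chi_m-\delta)$. This is case (iii), or case (ii) if $c=0$.

Otherwise $q$ is finite at two points, so $\kappa$ is indeterminate. Put $\Phi(y)=\int_0^ydc/q(c)$. The non-decreasing function $\Phi\circ g$ has derivative at least $1$ almost everywhere. Hence $\Phi(\infty)\ge\Phi(g(u))\ge u$ for every $u<1$, which is (iv).
\end{proof}

\begin{example}\label{ex:exotic}
Let $r=1$, let $\kappa$ be positive on $\cP$, and let $\rho$ be a measure with moments $\kappa(x^{k+2})$, $k\ge0$. For $p=xf$ we have $\kappa(p^*p)=\int|f|^2d\rho$ and
\[
\partial(p)=mf(0),\qquad \kappa(p)=\kappa(x)f(0)+\int\frac{f(y)-f(0)}{y}\,\rho(dy).
\]
If $\rho$ has finite support, the two functionals cannot both be bounded: take for $f$ a polynomial with simple zeros exactly on the support. Otherwise let $P_k$ and $Q_k$ be the orthonormal polynomials of $\rho$ and the polynomials of the second kind. Then
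\[
q(c)=\sum_{k\ge0}\bigl(Q_k(0)+(\kappa(x)-cm)P_k(0)\bigr)^2.
\]
Hamburger's criterion \cite{Akh} states that the moment problem of $\rho$ is indeterminate if and only if $\sum_k(P_k(0)^2+Q_k(0)^2)<\infty$. So $\kappa$ is indeterminate exactly when $\rho$ is.

Now fix $\kappa$ with indeterminate $\rho$, for instance a lognormal law, and let $m>0$ vary. The integral in (iv) is a positive constant divided by $m$, so it is at least $1$ for small $m$. Define $\omega=\omega_1$ by the second formula in \eqref{eq:kappa}. Step 3 realizes $(\chi_m,\omega)$ as the distribution of a sum of $n$ i.i.d.\ variables in a cncps, for every $n\geq 2$. Thus case (iv) does occur.
\end{example}

\begin{remark}
Case (iv) does not occur for bounded variables, that is, if each $\omega(x_j^{2k})$ grows at most exponentially in $k$. To see this, let $\kappa_t$ and $g$ be as in Step 3, and write $x=x_i$ with $m_i\ne0$. The computation in that step gives
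\[
\omega-\int_0^{1/2}\kappa_t\circ T_{1-t}\,dt=\omega_{1/2}-g(1/2)\chi_{m/2},
\]
and the right side is positive on $\cP$. Apply $\kappa_t$ to the polynomial inequality
\[
x^{2k}\le4^k\bigl((x+(1-t)m_i)^{2k}+m_i^{2k}\bigr)
\]
and integrate over $0\le t\le1/2$. For $k\geq1$ we get
\[
\tfrac12\kappa(x^{2k})\le4^k\bigl(\omega(x^{2k})+m_i^{2k}g(1/2)\bigr).
\]
So the measure $\rho$ belonging to the variable $x$ has compact support and is determinate, contrary to Example \ref{ex:exotic}. For bounded variables the classification therefore consists of (i)--(iii). In one variable, the compactly supported monotone infinitely divisible laws are described by Muraki's L\'evy--Khintchine formula \cite{Mur}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Akh} N.~I. Akhiezer, \emph{The classical moment problem}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{ACG} O.~Arizmendi, G.~C\'ebron and N.~Gilliers, \emph{Combinatorics of cyclic-conditional freeness}, arXiv:2311.13178.

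\bibitem{AHL} O.~Arizmendi, T.~Hasebe and F.~Lehner, \emph{Cyclic independence: Boolean and monotone}, Algebr. Comb. \textbf{6} (2023), 1697--1734. Statement numbers refer to arXiv:2204.00072.

\bibitem{CG} G.~C\'ebron and N.~Gilliers, \emph{Asymptotic cyclic-conditional freeness of random matrices}, arXiv:2207.06249.

\bibitem{CHS} B.~Collins, T.~Hasebe and N.~Sakuma, \emph{Free probability for purely discrete eigenvalues of random matrices}, J. Math. Soc. Japan \textbf{70} (2018), 1111--1150.

\bibitem{CLS} B.~Collins, F.~Leid and N.~Sakuma, \emph{Matrix models for cyclic monotone and monotone independences}, arXiv:2202.11666.

\bibitem{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Fra} U.~Franz, \emph{Monotone and Boolean convolutions for non-compactly supported probability measures}, arXiv:math/0703408.

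\bibitem{HS} T.~Hasebe and H.~Saigo, \emph{The monotone cumulants}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{47} (2011), 1160--1170.

\bibitem{Mur} N.~Muraki, \emph{Monotonic convolution and monotonic L\'evy--Hin\v{c}in formula}, preprint, 2000.

\bibitem{Nel} E.~Nelson, \emph{Notes on non-commutative integration}, J. Funct. Anal. \textbf{15} (1974), 103--116.

\bibitem{SW} R.~Speicher and R.~Woroudi, \emph{Boolean convolution}, Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 267--279.

\end{thebibliography}

\end{document}
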